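\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\title{A short proof of the consistency of\\ invariance-based randomization tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A randomization test compares a statistic with its values on randomly
transformed copies of the data. Dobriban proved that such tests are valid and
consistent in signal-plus-noise models, for any compact group acting linearly
and any $\psi$-subadditive statistic, once the signal exceeds an explicit
threshold.

We give a short proof of this theorem, with the same assumptions and the same
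threshold. It uses no auxiliary lemmas. Consistency follows from one chain of
inequalities and one count. The argument also bounds the type II error in finite
samples, uniformly in the number of sampled transforms, and so it applies to
levels that tend to zero.
\end{abstract}

\tableofcontents

\section{Introduction}

Permutation, signflip and rotation tests calibrate a statistic using only the
symmetries of the noise. These symmetries guarantee the level. Power is a
separate question, because transforming the data also transforms the signal, and
this can raise the critical value.

The main theorem of \citet[Section 2.2]{dobriban} says when the signal
nevertheless prevails. Its proof of consistency has five steps. The quantile test
is replaced by a test based on the maximum. A lemma reduces a fixed number of
transforms to a single one. A second lemma shows that the transformed noise is
independent of the transform. A deterministic critical value is placed between
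the observed and the randomized statistics. Finally, subadditivity bounds each of
the two. The level is obtained from a third lemma, on exchangeability, together
with an argument of \citet{hemerik}.

We show that most of this can be dispensed with. Our contributions are the
following.
\begin{enumerate}
\item {\bf A direct proof.} We join the two uses of subadditivity into a single
chain, valid for every outcome. If a randomized statistic is at least the
observed one, the chain shows that one of the three tail events in the hypotheses
has occurred. Only marginal probabilities enter, so neither the independence
lemma nor the intermediate critical value is needed. Counting such randomized
statistics then handles the quantile test itself, in place of the first two
reductions. We also prove the level claim in full, in one paragraph.

\item {\bf A finite-sample bound.} The proof shows that the type II error at
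level $\alpha$ is at most $2\delta/\alpha$, where $\delta$ is the sum of the
three tail probabilities. Thus the number of transforms may vary freely and the
level may shrink. The restriction to a fixed level is listed as a limitation in
\citet[Section 4]{dobriban}.
\end{enumerate}

{\bf Some notations.} Equality in distribution is written $=_d$, and $A^c$ is the
complement of an event $A$. The vector $1_n\in\R^n$ has all entries equal to one,
and $\|\cdot\|_\infty$ is the maximum norm.

\subsection{Related works}

The closest work is \citet{dobriban}. The theorem, the notion of
$\psi$-subadditivity, and the two applications of it that make up our chain all
come from there.

Our argument for the level is a compact form of a known one. Applying an
independent uniform group element to the data goes back to \citet{hoeffding}, and
sampling the transforms goes back to \citet{dwass}. \citet{hemerik} prove
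validity for transforms sampled from a finite group, and their conditional Monte
Carlo proof is the model for ours. Dobriban's exchangeability lemma uses the same
device for compact groups; see also \citet{chiu}.

Our counting step is Markov's inequality for the Monte Carlo $p$-value.
\citet{hoeffding} already used Markov's inequality to prove consistency, applying
it to the randomized statistic. The probability that one reference statistic is
at least the observed one is the expected $p$-value of \citet{dempster} and
\citet{sackrowitz}. \citet{kim} give a general consistency criterion for
resampling tests, based on such a single comparison, in which the number of
resamples may vary.

Among later studies of power, \citet{koning} adapts Dobriban's reduction to one
transform to the maxT method. \citet{guo} obtain finite-sample type II error
bounds for signflip tests with a ridge statistic in linear regression.

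{\bf In context.} None of the tools used here is new. The contribution is to
arrange them so that the intermediate results of the original proof become
unnecessary. We know of no shorter proof of the theorem.

\section{General framework}

\subsection{Setup}\label{setup}

We describe a single model, and add an index $m$ when we consider a sequence. The
observation is
\[
X=s+N
\]
in a finite-dimensional real vector space $V$, with a deterministic signal $s$
and random noise $N$. The null hypothesis is $s=0$, and the alternative is
$s\in\Theta_1$. The test statistic is a measurable function $f:V\to\R$. For
$\psi>0$, it is called \emph{$\psi$-subadditive} if
\[
\psi f(a+b)\le f(a)+f(b)\qquad\text{for all }a,b\in V.
\]

{\bf Haar measure.} A compact Hausdorff group $\cG$ acts on $V$ through a
measurable linear representation. We identify group elements with the matrices by
which they act, so that products are jointly measurable. Let $Q$ be the Haar
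probability measure. We use only its right invariance: if $G\sim Q$ and
$h\in\cG$ is fixed, then $Gh\sim Q$ \citep[Chapter 2]{folland}.

{\bf Randomization test.} Draw $G_1,\ldots,G_K$ iid from $Q$, independently of
$N$, and put
\[
T_0=f(X),\qquad T_i=f(G_iX),\quad i=1,\ldots,K.
\]
Sort these values as $T_{(1)}\le\cdots\le T_{(K+1)}$. For $\alpha\in(0,1]$, the
test rejects on the event
\begin{equation}\label{test}
\cE=\{T_0>T_{(k)}\},\qquad k=\lceil(1-\alpha)(K+1)\rceil .
\end{equation}
We set $T_{(0)}=-\infty$, which matters only when $\alpha=1$. The number of
positions above $k$ in the sorted list is
\[
r=K+1-k=\lfloor\alpha(K+1)\rfloor .
\]

{\bf Choice of $K$.} Throughout, $K\ge1$ and $\alpha(K+1)\ge1$, so that $r\ge1$.
Dobriban makes the same choice within his proof. It is necessary for consistency:
if $r=0$, then $T_{(k)}$ is the maximum and the test never rejects.

\subsection{General consistency}

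The idea is that the test fails to reject only if at least $r$ randomized
statistics reach the observed one. For a strong signal, each of them is unlikely
to do so. The theorem below is Dobriban's, except that $K$ may depend on $m$ and
the bound \eqref{bound} is added.

\begin{theorem}[Consistency of randomization test]\label{main}
Fix $\alpha\in(0,1]$. For $m\ge1$, let $X_m=s_m+N_m$ be a model as in Section
\ref{setup}, with group $\cG_m$, Haar measure $Q_m$, alternative $\Theta_{m1}$,
and a $\psi$-subadditive statistic $f_m$. Let $\cE_m$ be the rejection event
\eqref{test}, based on $K_m$ transforms. Consider the following conditions.
\begin{enumerate}
\item {\bf Noise invariance.} $gN_m=_dN_m$ for every $g\in\cG_m$.
\item {\bf Signal strength.} There are real numbers $t_m$ and, for each sequence
of signals $s_m\in\Theta_{m1}$, real numbers $\tilde t_m=\tilde t_m(s_m)$, such
that
\begin{equation}\label{signal}
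f_m(s_m)>\psi^{-2}\tilde t_m+\psi^{-1}(\psi^{-1}+1)t_m
\end{equation}
for all large $m$, and such that
\begin{equation}\label{delta}
\delta_m:=P_{G\sim Q_m}\big(f_m(Gs_m)>\tilde t_m\big)
+P\big(f_m(N_m)>t_m\big)+P\big(f_m(-N_m)>t_m\big)
\end{equation}
tends to zero.
\end{enumerate}
Condition 1 implies that the test has level at most $\alpha$. Conditions 1 and 2
imply that $P(\cE_m)\to1$ along every sequence $s_m\in\Theta_{m1}$. More
precisely, in any single model satisfying condition 1, and for any $t_m$ and
$\tilde t_m$ satisfying \eqref{signal},
\begin{equation}\label{bound}
P(\cE_m^c)\le\frac{K_m\,\delta_m}{\lfloor\alpha(K_m+1)\rfloor}
\le\frac{2\delta_m}{\alpha}.
\end{equation}
\end{theorem}

The proof is in Section \ref{pfmain}. We make three comments on the statement.
\begin{enumerate}
\item The requirement $\delta_m\to0$ says that each of the three terms in
\eqref{delta} tends to zero. These are exactly conditions 2(a) and 2(b) of the
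original theorem.
\item As in the original, $f_m$, $t_m$ and $\tilde t_m$ may take negative values,
no moments are assumed, and ties are allowed.
\item Since \eqref{bound} concerns one model at a time, the test is also
consistent at varying levels $\alpha_m\ge1/(K_m+1)$, provided that
$\delta_m=o(\alpha_m)$.
\end{enumerate}

\section{Examples}

The applications in \citet{dobriban} use only the statement of the theorem, so we
do not repeat them. The two examples below illustrate the bound \eqref{bound},
and are not needed for its proof.

\subsection{Detecting sparse vectors}

Let $X=1_n\mu^\top+N$ be an $n\times p$ matrix. We test $\mu=0$ using
$f(X)=\|n^{-1}1_n^\top X\|_\infty$ and independent signflips of the rows. This is
the setting of \citet[Section 3.1.1]{dobriban}, but the level may now be small.

\begin{proposition}[Power of the signflip test]\label{sparse}
Suppose that the rows of $N$ are independent and symmetric about zero. Suppose
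also that, for some $\sigma>0$, all entries satisfy
$\E e^{\lambda N_{jl}}\le e^{\lambda^2\sigma^2/2}$ for all $\lambda\in\R$. Let
$\beta\in(0,1)$. The test \eqref{test} has power at least $1-\beta$ if
\[
n\ge8\log\frac{8}{\alpha\beta}
\qquad\text{and}\qquad
\|\mu\|_\infty>4\sigma\sqrt{\frac2n\log\frac{16p}{\alpha\beta}} .
\]
\end{proposition}

The proof is in Section \ref{pfsparse}.

\subsection{Sharpness of the bound}

Let $\cG$ be the group of cyclic shifts of the coordinates of $\R^n$. Take
$f(x)=x_1$, $\psi=1$, $N=0$, $s=(1,0,\ldots,0)^\top$, $t=\tilde t=0$ and
$\alpha=1/(K+1)$. Then \eqref{signal} holds, $\delta=1/n$ and $r=1$. The test
fails to reject exactly when some $G_i$ is the identity, so
\[
P(\cE^c)=1-(1-1/n)^K .
\]
When $K/n\to0$, this is asymptotic to $K/n$, the first bound in \eqref{bound}.
When $K=n\to\infty$, we have $\delta/\alpha\to1$ while $P(\cE^c)\to1-e^{-1}$.
Hence the condition $\delta_m=o(\alpha_m)$ cannot be relaxed to
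$\delta_m=O(\alpha_m)$.

\section{Discussion}

The proof separates the roles of the assumptions. The group law and the Haar
measure are needed only for the level. The bound \eqref{bound} uses only that the
transforms are linear, preserve the law of the noise, are independent of it, and
share a marginal distribution. They may depend on each other arbitrarily. The
signal-plus-noise structure is still essential, and we do not address models
without it.

\section{Appendix}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}

We fix $m$ and omit it from the notation.

\medskip\noindent
{\bf Control of type I error.}
Let $s=0$, and draw $H\sim Q$ independently of everything else. By condition 1,
replacing $N$ with $HN$ preserves the joint law of $(N,G_1,\ldots,G_K)$. Hence
\[
(T_0,T_1,\ldots,T_K)=_d\big(f(HN),f(G_1HN),\ldots,f(G_KHN)\big).
\]
Given $H$, the products $G_iH$ are iid with law $Q$, by right invariance. So
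$H,G_1H,\ldots,G_KH$ are iid and independent of $N$, and therefore
$T_0,\ldots,T_K$ are exchangeable. At most $r$ of them exceed $T_{(k)}$, which
gives
\[
(K+1)P(\cE)=\sum_{i=0}^KP(T_i>T_{(k)})\le r\le\alpha(K+1).
\]

\medskip\noindent
{\bf Consistency.}
Suppose that \eqref{signal} holds, that is,
$\psi^2f(s)>\tilde t+t+\psi t$. Let $i\ge1$. If $T_i\ge T_0$, then subadditivity,
applied to $s=X+(-N)$ and to $G_iX=G_is+G_iN$, gives
\[
\psi^2f(s)\;\le\;\psi T_0+\psi f(-N)\;\le\;\psi T_i+\psi f(-N)
\;\le\;f(G_is)+f(G_iN)+\psi f(-N).
\]
This forces $f(G_is)>\tilde t$, or $f(G_iN)>t$, or $f(-N)>t$. Conditioning on
$G_i$ shows that $G_iN=_dN$, so $P(T_i\ge T_0)\le\delta$.

If the test does not reject, then the $r+1$ values $T_{(k)},\ldots,T_{(K+1)}$ are
all at least $T_0$. Thus $T_i\ge T_0$ for at least $r$ indices $i\ge1$. Taking
expectations,
\[
rP(\cE^c)\le\sum_{i=1}^KP(T_i\ge T_0)\le K\delta .
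\]
Since $\alpha K<r+1\le2r$, this proves \eqref{bound}. Under condition 2, the
bound holds for all large $m$ and tends to zero. \qed

\subsection{Proof of Proposition \ref{sparse}}\label{pfsparse}

The noise is invariant under signflips of its rows, and $f$ is a seminorm, so we
may take $\psi=1$. Put
\[
\tilde t=\frac{\|\mu\|_\infty}{2},\qquad
t=\sigma\sqrt{\frac2n\log\frac{16p}{\alpha\beta}} .
\]
The signal $s=1_n\mu^\top$ has $f(s)=\|\mu\|_\infty>\tilde t+2t$, which is
\eqref{signal}. Further, $f(Gs)=|\bar b|\,\|\mu\|_\infty$, where $\bar b$ is the
mean of $n$ independent uniform signs. The Chernoff bound, with a union bound
over the $p$ columns for the noise, gives
\[
P\big(f(Gs)>\tilde t\big)\le2e^{-n/8}\le\frac{\alpha\beta}{4},\qquad
P\big(f(\pm N)>t\big)\le2pe^{-nt^2/(2\sigma^2)}=\frac{\alpha\beta}{8}.
\]
So $\delta\le\alpha\beta/2$, and \eqref{bound} yields $P(\cE^c)\le\beta$. \qed

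{\small
\begin{thebibliography}{99}

\bibitem[Chiu and Bloem-Reddy(2023)]{chiu}
K.~Chiu and B.~Bloem-Reddy.
Non-parametric hypothesis tests for distributional group symmetry.
arXiv:2307.15834, 2023.

\bibitem[Dempster and Schatzoff(1965)]{dempster}
A.~P. Dempster and M.~Schatzoff.
Expected significance level as a sensitivity index for test statistics.
\emph{Journal of the American Statistical Association}, 60:420--436, 1965.

\bibitem[Dobriban(2022)]{dobriban}
E.~Dobriban.
Consistency of invariance-based randomization tests.
\emph{The Annals of Statistics}, 50(4):2443--2466, 2022.
Section numbers refer to arXiv:2104.12260.

\bibitem[Dwass(1957)]{dwass}
M.~Dwass.
Modified randomization tests for nonparametric hypotheses.
\emph{The Annals of Mathematical Statistics}, 28:181--187, 1957.

\bibitem[Folland(2016)]{folland}
G.~B. Folland.
\emph{A Course in Abstract Harmonic Analysis}, second edition.
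CRC Press, 2016.

\bibitem[Guo and Toulis(2023)]{guo}
W.~Guo and P.~Toulis.
Invariance-based inference in high-dimensional regression with finite-sample
guarantees.
arXiv:2312.15079, 2023.

\bibitem[Hemerik and Goeman(2018)]{hemerik}
J.~Hemerik and J.~Goeman.
Exact testing with random permutations.
\emph{TEST}, 27(4):811--825, 2018.

\bibitem[Hoeffding(1952)]{hoeffding}
W.~Hoeffding.
The large-sample power of tests based on permutations of observations.
\emph{The Annals of Mathematical Statistics}, 23:169--192, 1952.

\bibitem[Kim and Schrab(2023)]{kim}
I.~Kim and A.~Schrab.
Differentially private permutation tests.
arXiv:2310.19043, 2023.

\bibitem[Koning(2023)]{koning}
N.~W. Koning.
More power by using fewer permutations.
arXiv:2307.12832, 2023.

\bibitem[Sackrowitz and Samuel-Cahn(1999)]{sackrowitz}
H.~Sackrowitz and E.~Samuel-Cahn.
$P$ values as random variables---expected $P$ values.
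\emph{The American Statistician}, 53:326--331, 1999.

\end{thebibliography}
}

\end{document}
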